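\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zt}{\tilde{\zeta}}
\newcommand{\pt}{\tilde{\phi}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\title{A short proof of completeness for projective special K\"ahler
manifolds and the one-loop deformed c-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cort\'es, Dyckmanns and Suhr showed that regular boundary behaviour forces a
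projective special K\"ahler manifold to be complete, and that its one-loop
deformed c-map metrics, $c\ge0$, are then complete quaternionic K\"ahler metrics.
They obtained the second conclusion also for complete manifolds with cubic
prepotential. We give a short proof of these results. The first follows from an
exact formula for the gradient of an exhaustion function. The other two follow
from a single elementary argument, which applies to every complete base.
\end{abstract}

\tableofcontents

\section*{Introduction}

The supergravity c-map of Ferrara and Sabharwal \cite{FS} produces quaternionic
K\"ahler manifolds of negative scalar curvature from projective special K\"ahler
manifolds. Cort\'es, Han and Mohaupt \cite{CHM} made the construction global and
proved that it preserves completeness. The metric belongs to a family $g^c_{FS}$,
the one-loop deformation, which was found by Robles Llana, Saueressig and
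Vandoren \cite{RSV} and shown to be quaternionic K\"ahler in \cite{ACDM}.

The main result of Cort\'es, Dyckmanns and Suhr \cite[Thms.~7, 13 and 27]{CDS}
has three parts. A projective special K\"ahler manifold $(\bar M,\bar g)$ with
regular boundary behaviour is complete. For such a manifold $g^c_{FS}$ is
complete for all $c\ge0$. Finally, $g^c_{FS}$ is complete for all $c\ge 0$ if
$\bar M$ is complete and has a cubic prepotential (see also \cite{D}). Later
papers such as \cite{CST,CRT} take these facts from \cite{CDS}, and we know of no
essentially different proof. Our aim is to give a simpler one.

The first section fixes notation and recalls a form of the Hopf--Rinow theorem.
In the second section we treat regular boundary behaviour, see
Theorem~\ref{regular}. The proof in \cite{CDS} divides into cases according to
the accumulation points of a divergent curve, and estimates lengths on auxiliary
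complex hypersurfaces. We replace that analysis by the identity \eqref{key},
which shows that a natural exhaustion function has bounded gradient. That such a
function implies completeness is Gordon's criterion \cite{G}. Applying it to the
logarithm of a defining function is familiar from the work of Cheng and Yau on
strictly pseudoconvex domains \cite{CY}, and estimates of this type occur in
\cite{CNS,CDS}. What we add is the observation that the gradient can be computed
exactly and globally on the cone over $\bar M$.

In the third section we recall the local metric and check that it defines a
global quaternionic K\"ahler manifold. The gluing rule is the one introduced in
\cite{CDS}.

In the fourth section we show that $g^c_{FS}$ is complete whenever $\bar g$ is,
see Theorem~\ref{cmap}. Both cases in \cite{CDS} rest on a lower bound for
$g^c_{FS}$ by a multiple of $g^0_{FS}$. This needs an inequality
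$\bar g\ge\mathrm{const}\cdot(d^c\cK)^2$ for the K\"ahler potential $\cK$, which
is established separately in each case. One then appeals to the homogeneity of
the fibres of $g^0_{FS}$, or to the completeness theorem of \cite{CHM}. We need
none of these steps. As in \cite{CHM,CDS} we first project a curve to the base.
After that the metric is triangular, and the fibre coordinates converge one
after another. We do not claim the general statement as new: it is mentioned in
the introduction of \cite{CST}, and the proof of \cite[Thm.~13]{CDS} uses the
boundary only through the completeness of $\bar M$.

Like \cite{CDS}, we take the local theory of special K\"ahler manifolds and of
the c-map from the earlier papers \cite{ACD,CM,CHM,ACDM}. The statements used are
given in Sections~\ref{sk}, \ref{local} and \ref{cubic}. No completeness theorem
other than that of Hopf and Rinow is assumed.

\section{Preliminaries}

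\subsection{Special K\"ahler manifolds and domains}\label{sk}

\begin{Def}
Let $(M,J,g)$ be pseudo-K\"ahler, with K\"ahler form $\omega$ and Levi-Civita
connection $D$. Suppose given a flat torsion-free connection $\nabla$ and a
vector field $\xi$ with
\[
\nabla\omega=0,\qquad d^\nabla J=0,\qquad \nabla\xi=D\xi=\mathrm{Id}.
\]
If $g$ is positive definite on $\cD=\mathrm{span}\{\xi,J\xi\}$ and negative
definite on $\cD^\perp$, then $M$ is called a \emph{conical affine special
K\"ahler manifold}.
\end{Def}

We always assume that $\xi$ and $J\xi$ generate a principal $\bC^*$-action. The
positive function $f=g(\xi,\xi)$ satisfies
\begin{equation}\label{df}
df=2g(\xi,\cdot),\qquad f(\lambda q)=|\lambda|^2f(q)\quad(\lambda\in\bC^*,\ q\in M).
\end{equation}
The associated \emph{projective special K\"ahler manifold} is the base of
$\pi\colon M\to\bar M=M/\bC^*$, with the K\"ahler metric $\bar g$ determined by
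\begin{equation}\label{gbar}
\pi^*\bar g=-\frac{g}{f}\quad\text{on }\cD^\perp .
\end{equation}

One speaks of special K\"ahler \emph{domains} when $M$ is a $\bC^*$-invariant
domain in $\bC^{n+1}\setminus\{0\}$ and the structure comes from a holomorphic
function $F(z^0,\dots,z^n)$, homogeneous of degree two, called the
\emph{prepotential}. Writing $F_I$, $F_{IJ}$ for its derivatives, this means that
\[
g=\sum N_{IJ}\,dz^Id\bar z^J,\qquad N_{IJ}=2\,\mathrm{Im}\,F_{IJ},
\]
that $\xi$ is the position vector field, and that $\mathrm{Re}(z^I,F_I)$ are
local $\nabla$-affine coordinates. Where $z^0\ne0$ we put $X^I=z^I/z^0$. The
function $\cK=-\log(f/|z^0|^2)$ is then a K\"ahler potential for $\bar g$.

By \cite{ACD,CM}, any projective special K\"ahler manifold has an open cover
$(\bar M_\alpha)$ such that each $\pi^{-1}(\bar M_\alpha)$ is a domain of this
kind with $z^0_\alpha\neq0$. On overlaps
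\begin{equation}\label{symp}
(z^I,F_I)_\beta=\cO_{\beta\alpha}\,(z^I,F_I)_\alpha
\end{equation}
with locally constant $\cO_{\beta\alpha}\in\mathrm{Sp}(\bR^{2n+2})$. These
matrices form a cocycle, since they are the Jacobians of the changes of affine
coordinates.

\subsection{A criterion for completeness}

\begin{Lem}\label{HR}
A Riemannian manifold is complete if and only if every smooth curve $\gamma(t)$,
$0\le t<1$, of bounded speed converges as $t\to1$.
\end{Lem}

\begin{proof}
Such a curve is Lipschitz, so it converges in a complete manifold. In an
incomplete manifold the Hopf--Rinow theorem gives a geodesic on $[0,1)$ which
cannot be continued to $t=1$. It has constant speed and no limit.
\end{proof}

In particular, a function on $[0,1)$ with bounded derivative is bounded and
converges. We use this repeatedly.

\section{Regular boundary behaviour}

\begin{Def}[{\cite[Section~2]{CDS}}]\label{regdef}
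A projective special K\"ahler manifold $\bar M=M/\bC^*$ has \emph{regular
boundary behaviour} if $M$ is the interior of a manifold with boundary $\cM$ with
the following properties.
\begin{enumerate}
\item[(i)] The tensor fields $J,g,\xi$ extend smoothly to $\cM$, the fields
$\xi,J\xi$ generate a principal $\bC^*$-action on $\cM$, and
$\bar\cM=\cM/\bC^*$ is compact.
\item[(ii)] At each $q\in\partial\cM$ one has $f(q)=0$ and $df_q\ne0$. The
restriction of $g_q$ to $\cH_q=T_q\partial\cM\cap JT_q\partial\cM$ is negative
semi-definite, and its kernel is $\mathrm{span}\{\xi_q,J\xi_q\}$.
\end{enumerate}
\end{Def}

\begin{Th}\label{regular}
If $(\bar M,\bar g)$ has regular boundary behaviour, then it is complete.
\end{Th}

\begin{proof}
By continuity, $g$ is $J$-invariant and \eqref{df} holds on all of $\cM$. As in
\cite{CDS}, we first note that $g$ is nondegenerate at each $q\in\partial\cM$.
The space $\ker g_q$ is $J$-invariant, and by \eqref{df} it lies in
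$\ker df_q=T_q\partial\cM$. So it lies in $\cH_q$, and hence by (ii) in the
complex line spanned by $\xi_q$. It does not contain $\xi_q$, because
$df_q\neq0$. Therefore it is zero.

Using a partition of unity on $\bar\cM$, choose a smooth function $k>0$ on $\cM$
with $k(\lambda q)=|\lambda|^2k(q)$. Then $f/k$ is a continuous function on the
compact space $\bar\cM$, positive on $\bar M$ and zero on the boundary. Hence
\[
u=\log k-\log f
\]
is a smooth function on $\bar M$ with compact sublevel sets.

Let $V$ be the $g$-gradient of $\log k$. By nondegeneracy it is smooth on all of
$\cM$, and $g(V,\xi)=2$ by homogeneity. By \eqref{df}, the $g$-gradient of
$u\circ\pi$ is $W=V-2\xi/f$. It lies in $\cD^\perp$, because $u\circ\pi$ is
$\bC^*$-invariant. So \eqref{gbar} shows that $-fW$ projects to the
$\bar g$-gradient of $u$, and that
\begin{equation}\label{key}
|du|^2_{\bar g}=-f\,g(W,W)
=-f\Big(g(V,V)-\frac8f+\frac4f\Big)=4-f\,g(V,V).
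\end{equation}
The right-hand side is continuous on $\cM$. It is $\bC^*$-invariant on $M$, hence
on $\cM$, and so it is bounded by the compactness of $\bar\cM$.

Thus $u$ is bounded along any curve $[0,1)\to\bar M$ of bounded speed. The curve
is Lipschitz and stays in a compact set, so it converges. Now apply
Lemma~\ref{HR}.
\end{proof}

\begin{Ex}
For $F=\frac i2\big((z^0)^2-\sum_{\mu\ge1}(z^\mu)^2\big)$ one obtains complex
hyperbolic space as the ball $\|X\|^2=\sum_{\mu\ge1}|X^\mu|^2<1$. With
$k=2|z^0|^2$ we find $u=-\log(1-\|X\|^2)$, and \eqref{key} reads
$|du|^2_{\bar g}=4\|X\|^2$.
\end{Ex}

\section{The one-loop deformed c-map}

Throughout, $c\ge0$ and $d^c=i(\bar\partial-\partial)$.

\subsection{The metric over a domain}\label{local}

Let $\bar M$ be a projective special K\"ahler domain with $z^0\neq0$. Define real
matrices $\mathcal R$, $\mathcal I$ and $\hat H$, depending smoothly on the point
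of $\bar M$, by
\[
\mathcal R_{IJ}+i\mathcal I_{IJ}
=\bar F_{IJ}+i\,\frac{(Nz)_I(Nz)_J}{z^tNz},\qquad
\hat H=\begin{pmatrix}\mathcal I^{-1}&\mathcal I^{-1}\mathcal R\\
\mathcal R\mathcal I^{-1}&\mathcal I+\mathcal R\mathcal I^{-1}\mathcal R
\end{pmatrix}.
\]
By \cite[Cor.~5 and Lemma~4]{CHM}, the matrices $\mathcal I$ and $\hat H$ are
positive definite, and under \eqref{symp}
\begin{equation}\label{H}
\hat H_\beta=\cO_{\beta\alpha}\hat H_\alpha\cO_{\beta\alpha}^t .
\end{equation}
On $\bar M\times\bR^{>0}\times\bR\times\bR^{2n+2}$, with fibre coordinates
$\rho$, $\pt$ and $p=(\zt_I,\zeta^I)$, consider the one-forms
\begin{gather*}
\eta=\sum(\zeta^Id\zt_I-\zt_Id\zeta^I),\qquad
\theta=d\pt+\eta+c\,d^c\cK,\\
\sigma=e^{\cK/2}\sum\big(X^Id\zt_I+F_I(X)d\zeta^I\big)
=\frac{|z^0|}{z^0\sqrt f}\sum\big(z^Id\zt_I+F_I(z)d\zeta^I\big).
\end{gather*}
The \emph{one-loop deformed Ferrara--Sabharwal metric} is
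\begin{equation}\label{metric}
g^c_{FS}=\frac{\rho+c}{\rho}\,\bar g
+\frac{\rho+2c}{\rho+c}\,\frac{d\rho^2}{4\rho^2}
+\frac{dp^t\hat H\,dp}{2\rho}
+\frac{\rho+c}{\rho+2c}\,\frac{\theta^2}{4\rho^2}
+\frac{2c}{\rho^2}\,|\sigma|^2 .
\end{equation}

By \cite[Cor.~1 and Thm.~5]{ACDM} it is quaternionic K\"ahler, of negative scalar
curvature. The construction there gives a frame $J_1,J_2,J_3=J_1J_2$ of the
parallel quaternionic structure, with connection forms
\[
\theta_1=-\frac14\Big(\frac\theta\rho+d^c\cK\Big),\qquad
\vartheta:=\theta_2+i\theta_3=i\,\frac{\sqrt{\rho+c}}{\rho}\,\sigma .
\]
These forms are also written out in \cite[Section~3.3]{CDS}.\footnote{There
$\eta$ is printed with the opposite sign in $\theta_1$. The sign does not affect
the argument below.} For $\omega_j=g^c_{FS}(J_j\cdot,\cdot)$, the structure
equations \cite[Section~1.1]{ACDM} give
\begin{equation}\label{Omega}
\omega_2+i\omega_3=-d\vartheta+2i\,\theta_1\wedge\vartheta .
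\end{equation}

\subsection{The global metric}

Now let $\bar M$ be any projective special K\"ahler manifold, covered by domains
$\bar M_\alpha$ as in Section~\ref{sk}. Put $S_c=\bR/2\pi c\bZ$, so that
$S_0=\bR$. The above tensors descend to
$\bar M_\alpha\times\bR^{>0}\times S_c\times\bR^{2n+2}$. Following \cite{CDS},
we glue these products by
\begin{equation}\label{glue}
\rho_\beta=\rho_\alpha,\qquad
\pt_\beta=\pt_\alpha-2c\chi,\qquad
p_\beta=(\cO_{\beta\alpha}^t)^{-1}p_\alpha ,
\end{equation}
where $\chi=\arg(z^0_\beta/z^0_\alpha)\in\bR/2\pi\bZ$. The cocycle condition
holds in each entry, so we obtain a fibre bundle $\bar N\to\bar M$.

\begin{Prop}\label{global}
The metrics \eqref{metric} define a quaternionic K\"ahler metric $g^c_{FS}$ on
$\bar N$.
\end{Prop}

\begin{proof}
The change of $p$ is symplectic and dual to \eqref{symp}. It therefore preserves
$\eta$ and $\sum(z^Id\zt_I+F_Id\zeta^I)$, and by \eqref{H} also
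$dp^t\hat H\,dp$. From $\cK_\beta-\cK_\alpha=\log|z^0_\beta/z^0_\alpha|^2$ we get
$d^c\cK_\beta=d^c\cK_\alpha+2d\chi$. Hence the change of chart leaves $\theta$
unchanged and multiplies $\sigma$ by $e^{-i\chi}$. So each summand of
\eqref{metric} is globally defined.

Moreover $\theta_1$ becomes $\theta_1-\frac12d\chi$ and $\vartheta$ becomes
$e^{-i\chi}\vartheta$. In \eqref{Omega} the two terms containing $d\chi$ cancel,
so $\omega_2+i\omega_3$ is multiplied by $e^{-i\chi}$. Thus $J_2,J_3$ are rotated
in their plane and $J_1=J_2J_3$ is unchanged. The local quaternionic structures
therefore agree.
\end{proof}

\section{Completeness of the deformed metric}

\subsection{Complete bases and regular boundary behaviour}

\begin{Th}\label{cmap}
Let $(\bar M,\bar g)$ be a complete projective special K\"ahler manifold and
$c\ge0$. Then $(\bar N,g^c_{FS})$ is complete. If $\bar M$ is a domain with
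$z^0\ne0$, then $g^c_{FS}$ is also complete on
$\bar M\times\bR^{>0}\times\bR^{2n+3}$.
\end{Th}

\begin{proof}
Let $\gamma(t)$, $0\le t<1$, be a curve of bounded speed in either manifold, and
let $m(t)$ be its projection to $\bar M$. All five summands of \eqref{metric} are
nonnegative, so each of them is bounded on $\dot\gamma$.

The first two summands dominate $\bar g+\frac14(d\log\rho)^2$. Hence $m(t)$
converges in $\bar M$ and $\rho(t)$ converges in $\bR^{>0}$. After discarding an
initial segment, we may assume that $m(t)$ stays in a compact subset $C$ of one
chart $\bar M_\alpha$. We use the coordinates of that chart.

The matrix $\hat H$ is uniformly positive definite on $C$, and $\rho$ is bounded.
So the third summand bounds $\dot p$. Hence $p(t)$ is bounded and converges.

The fourth summand is at least $\theta^2/(8\rho^2)$, so it bounds
$\theta(\dot\gamma)$. In
\[
\frac{d\pt}{dt}=\theta(\dot\gamma)-\eta(\dot\gamma)-c\,d^c\cK(\dot m)
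\]
the term $\eta(\dot\gamma)$ is bounded, being bilinear in $p$ and $\dot p$. The
last term is bounded because $m$ has bounded speed and $C$ is compact. Hence
$\pt(t)$ converges, in $S_c$ or in $\bR$ respectively.

Thus $\gamma$ converges, and Lemma~\ref{HR} applies.
\end{proof}

Theorem~\ref{regular}, Proposition~\ref{global} and Theorem~\ref{cmap} together
give the following.

\begin{Cor}[{\cite[Thm.~13]{CDS}}]
If $(\bar M,\bar g)$ has regular boundary behaviour, then $(\bar N,g^c_{FS})$ is
a complete quaternionic K\"ahler manifold for every $c\ge0$.
\end{Cor}

\begin{Rem}
The hypothesis of Theorem~\ref{cmap} is also necessary. The subset
$\{\rho=1,\ p=0\}\subset\bar N$ is a principal $S_c$-bundle over $\bar M$ with
connection form $\theta$. Lifting a curve horizontally multiplies its speed by
$\sqrt{1+c}$. By Lemma~\ref{HR}, completeness of $\bar N$ therefore implies that
of $\bar M$.
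\end{Rem}

\subsection{Cubic prepotentials}\label{cubic}

Theorem~\ref{cmap} already covers every complete projective special K\"ahler
manifold with cubic prepotential. In \cite[Thm.~27]{CDS} the hypothesis is placed
on the underlying real hypersurface instead, and we now derive that version.

Let $h$ be a real homogeneous cubic polynomial which is positive on an
$\bR^{>0}$-invariant domain $U\subset\bR^n$. The hypersurface $\cH=U\cap\{h=1\}$
is a \emph{projective special real manifold} if $g_\cH=-\partial^2h|_{T\cH}$ is
positive definite. The \emph{supergravity r-map} \cite{DV,CHM} assigns to it the
projective special K\"ahler domain with prepotential $F=h(z^1,\dots,z^n)/z^0$.
This is $\bar M=\bR^n+iU$, with coordinates $X^\mu=y^\mu+ix^\mu$ and metric
\[
\bar g=\frac14\sum G_{\mu\nu}(x)\,(dx^\mu dx^\nu+dy^\mu dy^\nu),\qquad
G=-\partial^2\log h .
\]

\begin{Cor}[{\cite[Thm.~27]{CDS}}]
Let $\bar M$ be the image under the r-map of a complete projective special real
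manifold $(\cH,g_\cH)$. Then $\bar M$ is complete, and for every $c\ge0$ the
quaternionic K\"ahler manifold
$(\bar M\times\bR^{>0}\times\bR^{2n+3},g^c_{FS})$ is complete.
\end{Cor}

\begin{proof}
By Theorem~\ref{cmap} only the first assertion needs proof. It is due to
\cite{CHM}, and we include the argument. Identify $U$ with $\bR\times\cH$ by
$x=e^rs$, $s\in\cH$. Euler's identities $dh(x)=3h$ and
$\partial^2h(x,\cdot)=2dh$ give
\[
G=-\frac{\partial^2h}{h}+\frac{dh^2}{h^2}=(g_\cH-6dr^2)+9dr^2=g_\cH+3dr^2 .
\]
So $(U,G)$ is complete. Along a curve $[0,1)\to\bar M$ of bounded speed, $x(t)$
therefore converges in $U$. Then $G(x(t))$ is uniformly positive definite, so
$\dot y$ is bounded and $y(t)$ converges as well. Lemma~\ref{HR} finishes the
proof.
\end{proof}

\begin{thebibliography}{ACDM}

\bibitem[ACD]{ACD} D.\,V.~Alekseevsky, V.~Cort\'es and C.~Devchand,
\emph{Special complex manifolds}, J.\ Geom.\ Phys.\ \textbf{42} (2002), 85--105.

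\bibitem[ACDM]{ACDM} D.\,V.~Alekseevsky, V.~Cort\'es, M.~Dyckmanns and
T.~Mohaupt, \emph{Quaternionic K\"ahler metrics associated with special K\"ahler
manifolds}, J.\ Geom.\ Phys.\ \textbf{92} (2015), 271--287, arXiv:1305.3549.

\bibitem[CY]{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the existence of a complete
K\"ahler metric on non-compact complex manifolds and the regularity of
Fefferman's equation}, Comm.\ Pure Appl.\ Math.\ \textbf{33} (1980), 507--544.

\bibitem[CDS]{CDS} V.~Cort\'es, M.~Dyckmanns and S.~Suhr, \emph{Completeness of
projective special K\"ahler and quaternionic K\"ahler manifolds}, in: Special
metrics and group actions in geometry, Springer INdAM Ser.\ \textbf{23} (2017),
81--106, arXiv:1607.07232.

\bibitem[CHM]{CHM} V.~Cort\'es, X.~Han and T.~Mohaupt, \emph{Completeness in
supergravity constructions}, Comm.\ Math.\ Phys.\ \textbf{311} (2012), 191--213,
arXiv:1101.5103.

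\bibitem[CM]{CM} V.~Cort\'es and T.~Mohaupt, \emph{Special geometry of Euclidean
supersymmetry III: the local r-map, instantons and black holes}, JHEP
\textbf{07} (2009), 066.

\bibitem[CNS]{CNS} V.~Cort\'es, M.~Nardmann and S.~Suhr, \emph{Completeness of
hyperbolic centroaffine hypersurfaces}, Comm.\ Anal.\ Geom.\ \textbf{24} (2016),
59--92, arXiv:1407.3251.

\bibitem[CRT]{CRT} V.~Cort\'es, M.~R\"oser and D.~Thung, \emph{Complete
quaternionic K\"ahler manifolds with finite volume ends}, arXiv:2105.00727.

\bibitem[CST]{CST} V.~Cort\'es, A.~Saha and D.~Thung, \emph{Symmetries of
quaternionic K\"ahler manifolds with $S^1$-symmetry}, arXiv:2001.10026.

\bibitem[DV]{DV} B.~de~Wit and A.~Van~Proeyen, \emph{Special geometry, cubic
polynomials and homogeneous quaternionic spaces}, Comm.\ Math.\ Phys.\
\textbf{149} (1992), 307--333.

\bibitem[D]{D} M.~Dyckmanns, \emph{The hyper-K\"ahler/quaternionic K\"ahler
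correspondence and the geometry of the c-map}, PhD thesis, Universit\"at Hamburg,
2015.

\bibitem[FS]{FS} S.~Ferrara and S.~Sabharwal, \emph{Quaternionic manifolds for
type II superstring vacua of Calabi--Yau spaces}, Nuclear Phys.\ B \textbf{332}
(1990), 317--332.

\bibitem[G]{G} W.\,B.~Gordon, \emph{An analytical criterion for the completeness
of Riemannian manifolds}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{37} (1973),
221--225.

\bibitem[RSV]{RSV} D.~Robles Llana, F.~Saueressig and S.~Vandoren, \emph{String
loop corrected hypermultiplet moduli spaces}, JHEP \textbf{03} (2006), 081.

\end{thebibliography}
\end{document}
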